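\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, cite, hyperref}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Determining nonlocal nonlinearities by moments]{A short proof that the scattering map \\ determines radial nonlocal nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Campos, Killip, Murphy, and Vi\c{s}an that a radial Hartree kernel is determined by its small-data scattering map. Averaging the Born approximation over the width of a Gaussian input yields a sequence of moments of the kernel, and the Weierstrass approximation theorem does the rest.
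\end{abstract}

\maketitle

\section{Introduction}

This note concerns the inverse scattering problem for the Hartree equation
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=(K\ast|u|^2)u,
\end{equation}
posed for $u:\R\times\R^d\to\C$ with $d\geq3$. The kernel $K$ is unknown. It is taken from the following class, introduced by Campos, Killip, Murphy, and Vi\c{s}an \cite{CKMV}.

\begin{definition}[Admissible kernels]\label{D:admissible}
A measurable function $K:\R^d\backslash\{0\}\to\R$ is \emph{admissible with parameter $c\in[2,d)$} if, for some constant $C$,
\[
|K(x)|\leq C\bigl(|x|^{-2}+|x|^{-c}\bigr)\quad\text{almost everywhere.}
\]
\end{definition}

For such a kernel, each small $u_-\in H^{\frac c2-1}(\R^d)$ is the incoming state of a global solution to \eqref{nls}, and that solution has an outgoing state $u_+$. The \emph{scattering map} is $\S:u_-\mapsto u_+$ (see Definition~\ref{D:scatter}). Our purpose is to give a simpler proof of the main result of \cite{CKMV}.

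\begin{theorem}\label{T}
Suppose that $K_1$ and $K_2$ are radial admissible kernels with parameters $2\leq c_1\leq c_2<d$. If their scattering maps $\S_1$ and $\S_2$ agree on a ball about the origin in $H^{\frac{c_2}{2}-1}(\R^d)$, then $K_1=K_2$ almost everywhere.
\end{theorem}

The recovery of a nonlinearity from small scattering data goes back to Morawetz and Strauss \cite{MorStr, Strauss}; see \cite{CarlesGallagher, KMV, Murphy, Weder} for later developments. For \eqref{nls}, the early results identify the parameters in a kernel of known shape \cite{SasakiYukawa, Watanabe}, or the single number $\widehat K(0)$ \cite{SasakiWatanabe}. Sasaki \cite{Sasaki} recovered exponentially decaying kernels in three dimensions from the Taylor coefficients of $\widehat K$ at the origin. His introduction also recounts an earlier result of this type for radial kernels.

We know of two proofs of Theorem~\ref{T}. Both start from the \emph{Born approximation}, which shows that $\S$ determines
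\begin{equation}\label{JK}
\J_K(\varphi):=\iiint K(x-y)|e^{it\Delta}\varphi(x)|^2|e^{it\Delta}\varphi(y)|^2\,dx\,dy\,dt
\end{equation}
and its polarizations. The original proof \cite{CKMV} takes $\varphi$ to be Gaussian and identifies $\J_K(\varphi)$ as a Gaussian average of $|\nabla|^{-1}K$. It then establishes continuity and pointwise bounds for $|\nabla|^{-1}K$, determines this function through the injectivity of the Laplace transform, and recovers $K$ as the boundary normal derivative of a harmonic extension.

The second proof \cite{CKMV2}, by the same authors, also covers non-radial kernels. It uses two wave packets, one of them boosted as in \cite{EW}. In a concentration limit, one of the resulting interaction terms disappears and the other converges almost everywhere to the X-ray transform of $K$. An injectivity theorem of Rubin for that transform completes the argument.

We keep the Born approximation and the Gaussian inputs $\gamma_\lambda(x):=e^{-\lambda|x|^2}$ of \cite{CKMV}. The new step is to average in $\lambda$ \emph{before} integrating in time. With the right weight, the Gaussians turn into powers, and the time integral can be done by scaling. The outcome is
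\begin{equation}\label{key}
\int_0^\infty\lambda^de^{-\alpha\lambda}\J_K(\gamma_\lambda)\,d\lambda=\frac{C_d}{\sqrt\alpha}\int_{\R^d}\frac{K(z)\,dz}{(\alpha+|z|^2)^{\frac{d-1}2}}\qtq{for all}\alpha>0.
\end{equation}
The last integral involves $K$ itself, and its derivatives at $\alpha=1$ are weighted moments of $K$ in the bounded variable $(1+|z|^2)^{-1}$. By the Weierstrass theorem, these moments determine a radial kernel. Thus there is no Riesz potential to estimate or invert, no boundary limit, and no X-ray transform.

The devices involved are classical. Averaging Gaussians against a Gamma density is the usual subordination trick \cite[Chapter~V]{Stein}, which is put to a different use in \cite[Lemma~4.2]{CKMV}. Undoing a half-order integral by applying a second one is Abel's idea, and the appeal to Weierstrass follows Lerch \cite{Lerch}. Up to a constant, the last integral in \eqref{key} is the harmonic extension from \cite{CKMV}, evaluated at height $\sqrt\alpha$ above the origin, but we do not need this fact.

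No result of \cite{CKMV, CKMV2} is used in our proofs. Section~\ref{S:notation} records some standard inequalities. Section~\ref{S:scatter} constructs $\S$ and proves the Born approximation. This is the usual contraction argument, with the Strichartz exponents of \cite{CKMV}, arranged so that a single trilinear estimate suffices. We prove \eqref{key} in Section~\ref{S:Gaussian} and Theorem~\ref{T} in Section~\ref{S:proof}. Section~\ref{S:nonradial} is a supplement, showing that the same average also gives the non-radial theorem of \cite{CKMV2}.

\section{Notation and preliminaries}\label{S:notation}

Constants implicit in $\lesssim$ may depend on the dimension, the exponents, and the kernel. The $L^2$ inner product $\langle\cdot,\cdot\rangle$ is conjugate linear in its first entry, and $\langle z\rangle:=(1+|z|^2)^{1/2}$. An admissible kernel is locally integrable and is $O(|z|^{-2})$ at infinity, so
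\begin{equation}\label{weight}
\int_{\R^d}|K(z)|\langle z\rangle^{1-d}\,dz<\infty.
\end{equation}

We write $H^{s,p}$ for the Sobolev space with norm $\|(1-\Delta)^{s/2}f\|_{L^p}$, and $H^s=H^{s,2}$. Given $c\in[2,d)$, we set
\[
s=\tfrac c2-1,\qquad r=\tfrac{2d}{d-1},\qquad X=L_t^4(\R;H^{s,r}),\qquad Y=L_t^{4/3}(\R;H^{s,r'}).
\]
Since $\frac24+\frac dr=\frac d2$ and $(1-\Delta)^{s/2}$ commutes with $e^{it\Delta}$, the Strichartz estimates take the following form.

\begin{lemma}[Strichartz estimates, \cite{KeelTao, Strichartz}]\label{L:S}
For $\varphi\in H^s$ and $G\in Y$, we have $\|e^{it\Delta}\varphi\|_X\lesssim\|\varphi\|_{H^s}$ and
\[
\biggl\|\int_\R e^{-it\Delta}G(t)\,dt\biggr\|_{H^s}+\biggl\|\int_{-\infty}^te^{i(t-t')\Delta}G(t')\,dt'\biggr\|_X\lesssim\|G\|_Y.
\]
\end{lemma}

We use the Hardy--Littlewood--Sobolev inequality \cite[Chapter~V]{Stein} in the form
\begin{equation}\label{HLS}
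\bigl\||x|^{-a}\ast f\bigr\|_{L^p}\lesssim\|f\|_{L^{p'}}\qtq{for}0<a<d\qtq{and}p=\tfrac{2d}a,
\end{equation}
together with a standard product rule.

\begin{lemma}[Product rule]\label{L:product}
Let $1<p,p_1,p_2<\infty$ and $0\leq\sigma\leq s$ satisfy $\sigma<\min\{\frac d{p_1},\frac d{p_2}\}$ and $\frac1p=\frac1{p_1}+\frac1{p_2}-\frac\sigma d$. Then
\[
\|fg\|_{H^{s,p}}\lesssim\|f\|_{H^{s,p_1}}\|g\|_{H^{s,p_2}}.
\]
\end{lemma}

\begin{proof}
Put $\frac1{q_j}=\frac1{p_j}-\frac\sigma d$, so that $\frac1p=\frac1{p_1}+\frac1{q_2}=\frac1{q_1}+\frac1{p_2}$. For such exponents and Schwartz $f,g$, the Kato--Ponce inequality \cite[Theorem~1]{GrafakosOh} (or H\"older's inequality, if $s=0$) states that
\[
\|fg\|_{H^{s,p}}\lesssim\|f\|_{H^{s,p_1}}\|g\|_{L^{q_2}}+\|f\|_{L^{q_1}}\|g\|_{H^{s,p_2}}.
\]
Now use the Sobolev embeddings $H^{s,p_j}\subset L^{q_j}$ and density.
\end{proof}

\section{The scattering map and its Born approximation}\label{S:scatter}

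Throughout this section, $K$ is admissible with parameter $c$ and $F(u):=(K\ast|u|^2)u$.

\begin{lemma}\label{L:F}
For $u,v\in X$,
\begin{equation}\label{F}
\|F(u)-F(v)\|_Y\lesssim\bigl(\|u\|_X+\|v\|_X\bigr)^2\|u-v\|_X.
\end{equation}
\end{lemma}

\begin{proof}
Splitting $K$ at $|x|=1$, we may assume that $|K(x)|\lesssim|x|^{-a}$ with $a\in\{2,c\}$. Put $p=\frac{2d}a$ and $\sigma=\frac a2-1$. Then $0\leq\sigma\leq s$ and $\sigma<\min\{\frac dp,\frac dr\}$, while
\[
\tfrac1{r'}=\tfrac1p+\tfrac1r-\tfrac\sigma d\qtq{and}\tfrac1{p'}=\tfrac1r+\tfrac1r-\tfrac\sigma d.
\]
Convolution commutes with $(1-\Delta)^{s/2}$. Hence Lemma~\ref{L:product}, \eqref{HLS}, and Lemma~\ref{L:product} again give
\begin{align*}
\|[K\ast(f\bar g)]h\|_{H^{s,r'}}&\lesssim\|K\ast(f\bar g)\|_{H^{s,p}}\|h\|_{H^{s,r}}\\
&\lesssim\|f\bar g\|_{H^{s,p'}}\|h\|_{H^{s,r}}\lesssim\|f\|_{H^{s,r}}\|g\|_{H^{s,r}}\|h\|_{H^{s,r}}.
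\end{align*}
The claim follows from trilinearity and H\"older's inequality in time.
\end{proof}

\begin{theorem}[Small-data scattering]\label{T:scatter}
There are $\delta,\eta>0$ such that, whenever $\|\varphi\|_{H^s}<\eta$, the Duhamel equation
\begin{equation}\label{duhamel}
u(t)=e^{it\Delta}\varphi-i\int_{-\infty}^te^{i(t-t')\Delta}F(u(t'))\,dt'
\end{equation}
has exactly one solution with $\|u\|_X\leq\delta$. This solution obeys $\|u\|_X\lesssim\|\varphi\|_{H^s}$. Moreover, $e^{-it\Delta}u(t)$ converges in $H^s$ to $\varphi$ as $t\to-\infty$ and to
\begin{equation}\label{S}
\S(\varphi):=\varphi-i\int_\R e^{-it\Delta}F(u(t))\,dt
\end{equation}
as $t\to+\infty$.
\end{theorem}

\begin{proof}
Let $\Phi(u)$ be the right side of \eqref{duhamel}. By Lemmas~\ref{L:S} and~\ref{L:F}, there is $A>0$ with
\[
\|\Phi(0)\|_X\leq A\|\varphi\|_{H^s}\qtq{and}\|\Phi(u)-\Phi(v)\|_X\leq A\bigl(\|u\|_X+\|v\|_X\bigr)^2\|u-v\|_X.
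\]
Choose $\delta$ and $\eta$ so that $8A\delta^2=1$ and $2A\eta=\delta$. Then $\Phi$ maps the ball $\{\|u\|_X\leq\delta\}$ into itself with Lipschitz constant $\frac12$, and its fixed point obeys $\|u\|_X\leq2A\|\varphi\|_{H^s}$. As $F(u)\in Y$, the two limits follow by applying Lemma~\ref{L:S} to the restrictions of $F(u)$ to $(-\infty,t)$ and $(t,\infty)$.
\end{proof}

\begin{definition}\label{D:scatter}
The \emph{scattering map} of $K$ is the map $\S$ given by \eqref{S}.
\end{definition}

The solutions that define $\S$ in \cite{CKMV} also satisfy \eqref{duhamel} and $\|u\|_X\lesssim\|\varphi\|_{H^s}$, so by uniqueness the two definitions agree near the origin. For the same reason, increasing the parameter $c$ (which preserves admissibility) only restricts $\S$ to a small ball in a smaller space.

\begin{proposition}[Born approximation]\label{P:Born}
For $\varphi\in H^s$, let
\[
\T_K(\varphi):=\int_\R e^{-it\Delta}F(e^{it\Delta}\varphi)\,dt,\qtq{so that}\langle\varphi,\T_K(\varphi)\rangle=\J_K(\varphi).
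\]
If $\|\varphi\|_{H^s}<\eta$, then
\[
\|\S(\varphi)-\varphi+i\T_K(\varphi)\|_{H^s}\lesssim\|\varphi\|_{H^s}^5.
\]
\end{proposition}

\begin{proof}
By \eqref{duhamel} and Lemmas~\ref{L:S} and~\ref{L:F}, we have $\|u-e^{it\Delta}\varphi\|_X\lesssim\|u\|_X^3\lesssim\|\varphi\|_{H^s}^3$. By \eqref{S} and the same lemmas, the norm in question is
\[
\lesssim\|F(u)-F(e^{it\Delta}\varphi)\|_Y\lesssim\|\varphi\|_{H^s}^2\|u-e^{it\Delta}\varphi\|_X\lesssim\|\varphi\|_{H^s}^5.\qedhere
\]
\end{proof}

\section{Averaging over Gaussian inputs}\label{S:Gaussian}

For $\lambda>0$, the free evolution of $\gamma_\lambda(x)=e^{-\lambda|x|^2}$ is
\begin{equation}\label{gaussian}
e^{it\Delta}\gamma_\lambda(x)=(1+i\tau)^{-\frac d2}\exp\bigl\{-\tfrac{\lambda|x|^2}{1+i\tau}\bigr\},\qtq{where}\tau=4\lambda t.
\end{equation}

\begin{proposition}[Averaged Born approximation]\label{P:key}
There is a constant $C_d>0$ such that \eqref{key} holds for every admissible $K$, with both integrals converging absolutely.
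\end{proposition}

\begin{proof}
The right side of \eqref{key} converges absolutely by \eqref{weight}. Treating the positive and negative parts of $K$ separately, we may assume $K\geq0$ and so integrate in any order. Below, $\simeq$ denotes equality up to a positive factor depending only on $d$.

Insert \eqref{gaussian} into \eqref{JK} and pass to the variables $z=x-y$, $w=x+y$, and $\tau=4\lambda t$. Since $2|x|^2+2|y|^2=|z|^2+|w|^2$, we get
\begin{align*}
\J_K(\gamma_\lambda)&\simeq\lambda^{-1}\iiint K(z)(1+\tau^2)^{-d}\exp\bigl\{-\tfrac{\lambda(|z|^2+|w|^2)}{1+\tau^2}\bigr\}\,dw\,dz\,d\tau\\
&\simeq\lambda^{-\frac d2-1}\iint K(z)(1+\tau^2)^{-\frac d2}\exp\bigl\{-\tfrac{\lambda|z|^2}{1+\tau^2}\bigr\}\,dz\,d\tau.
\end{align*}
Now multiply by $\lambda^de^{-\alpha\lambda}$ and integrate in $\lambda$ first. For $\Re q\geq0$, Euler's integral gives
\begin{equation}\label{euler}
\int_0^\infty\lambda^{\frac d2-1}e^{-\alpha\lambda}(1+\tau^2)^{-\frac d2}\exp\bigl\{-\tfrac{\lambda q}{1+\tau^2}\bigr\}\,d\lambda=\Gamma(\tfrac d2)\,(\alpha+\alpha\tau^2+q)^{-\frac d2}.
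\end{equation}
Taking $q=|z|^2$ and then substituting $\tau=\alpha^{-\frac12}(\alpha+|z|^2)^{\frac12}\theta$, we find
\begin{align*}
\int_0^\infty\lambda^de^{-\alpha\lambda}\J_K(\gamma_\lambda)\,d\lambda&\simeq\iint\frac{K(z)\,d\tau\,dz}{(\alpha+|z|^2+\alpha\tau^2)^{\frac d2}}\\
&=\frac1{\sqrt\alpha}\int_\R\frac{d\theta}{(1+\theta^2)^{\frac d2}}\int_{\R^d}\frac{K(z)\,dz}{(\alpha+|z|^2)^{\frac{d-1}2}}.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main result}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T}]
The kernels $K_1$, $K_2$, and $W:=K_2-K_1$ are all admissible with parameter $c=c_2$. For fixed $\varphi\in H^s$ and small $\eps>0$, Proposition~\ref{P:Born} gives
\[
0=\S_1(\eps\varphi)-\S_2(\eps\varphi)=i\eps^3\T_W(\varphi)+O(\eps^5)\qtq{in}H^s.
\]
Therefore
\begin{equation}\label{vanish}
\T_W(\varphi)=0\qtq{for all}\varphi\in H^s.
\end{equation}
In particular, $\J_W(\gamma_\lambda)=0$ for every $\lambda>0$, and Proposition~\ref{P:key} yields
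\[
\int_{\R^d}W(z)(\alpha+|z|^2)^{-\frac{d-1}2}\,dz=0\qtq{for all}\alpha>0.
\]
By \eqref{weight}, we may differentiate under the integral sign any number of times at $\alpha=1$. This shows that
\begin{equation}\label{moments}
\int_{\R^d}W(z)\langle z\rangle^{1-d}P\bigl(\langle z\rangle^{-2}\bigr)\,dz=0
\end{equation}
for every polynomial $P$. By \eqref{weight} and the Weierstrass theorem, \eqref{moments} then holds for every $P\in C([0,1])$. Each radial function in $C_c(\R^d)$ has the form $\langle z\rangle^{1-d}P(\langle z\rangle^{-2})$ for some such $P$, so $W$ integrates to zero against all of these functions. As $W$ is radial and locally integrable, $W=0$ almost everywhere.
\end{proof}

\section{Non-radial kernels}\label{S:nonradial}

This section is not needed for Theorem~\ref{T}. It gives a new proof of the main result of \cite{CKMV2}, borrowing the polarization step from Proposition~3.2 of that paper. We use two Gaussians with different centers and no boost. Such inputs were considered in \cite{CKMV2} as a way to measure $K$ pointwise, and were set aside because of the cross term. That term is harmless if one aims instead at $|x|^{1-d}\ast K$.

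\begin{theorem}[\cite{CKMV2}]
Theorem~\ref{T} remains true if $K_1$ and $K_2$ are not assumed radial.
\end{theorem}

\begin{proof}
The proof of \eqref{vanish} did not use symmetry. Fix $b\in\R^d\backslash\{0\}$, and let $f=\gamma_\lambda$ and $g=\gamma_\lambda(\cdot-b)$, with free evolutions $U$ and $V$. The function $\zeta\mapsto\langle g,\T_W(f+\zeta g)\rangle$ is a polynomial in $\zeta,\bar\zeta$ that vanishes identically. Its coefficient of $\zeta$ is
\[
\iiint W(x-y)\,\overline{V(t,x)U(t,y)}\,\bigl[V(t,x)U(t,y)+U(t,x)V(t,y)\bigr]\,dx\,dy\,dt=0.
\]
In the variables $z=x-y$ and $w=x+y-b$, the two products in the bracket equal
\[
(1+i\tau)^{-d}\exp\bigl\{-\tfrac{\lambda(|z\mp b|^2+|w|^2)}{2(1+i\tau)}\bigr\}
\]
by \eqref{gaussian}, with the minus sign for the first. Integrating in $w$ gives
\[
\sum_{j=1}^2\iint W(z)(1+\tau^2)^{-\frac d2}\exp\bigl\{-\tfrac{\lambda q_j}{1+\tau^2}\bigr\}\,dz\,d\tau=0,
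\]
where $q_1=|z-b|^2$ and $q_2=|z|^2+|b|^2-2i\tau\,b\cdot z$. Next, we average in $\lambda$ using \eqref{euler}. Fubini's theorem applies because, by \eqref{weight}, the result is finite when $W$ and $q_j$ are replaced by $|W|$ and $\Re q_j$. With $\theta=\sqrt\alpha\,\tau$, we obtain
\[
\iint\frac{W(z)\,d\theta\,dz}{(\alpha+\theta^2+|z-b|^2)^{\frac d2}}+\iint\frac{W(z)\,d\theta\,dz}{(\alpha+\theta^2+|z|^2+|b|^2-2i\alpha^{-\frac12}\theta\,b\cdot z)^{\frac d2}}=0.
\]
The two integrands are bounded, uniformly in $\alpha$, by $|W(z)|(\theta^2+\Re q_j)^{-\frac d2}$. These bounds are integrable, since $W$ is admissible and $b\neq0$. As $\alpha\to0$, the second integrand tends to zero wherever $\theta\,b\cdot z\neq0$. Dominated convergence therefore gives
\begin{equation}\label{riesz}
\int_{\R^d}W(z)|z-b|^{1-d}\,dz=0\qtq{for all}b\neq0.
\end{equation}

Finally, let $\phi$ be a Schwartz function whose Fourier transform vanishes near the origin. The Fourier transform of $|x|^{1-d}$ is a positive multiple of $|\xi|^{-1}$ \cite[Chapter~V]{Stein}, so $\phi=|x|^{1-d}\ast\chi$ for some Schwartz function $\chi$. As $(|x|^{1-d}\ast|\chi|)(z)\lesssim\langle z\rangle^{1-d}$, we may combine \eqref{weight}, \eqref{riesz}, and Fubini's theorem to get $\int W\phi=0$. Thus the distribution $\widehat W$ is supported at the origin, and $W$ agrees almost everywhere with a polynomial. Since $W$ decays at infinity, that polynomial is zero.
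\end{proof}

\end{document}
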